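\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{repthm}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\hh}{h^{1,1}_{\bar\partial}}
\newcommand{\ho}{h^{1,0}_{\bar\partial}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}

\title{The Value of $h^{1,1}_{\bar\partial}$ on Almost Hermitian 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
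\maketitle

\begin{abstract}
Holt proved that the dimension $\hh$ of the space of $\bar\partial$-harmonic $(1,1)$-forms on a compact almost Hermitian 4-manifold is $b_-$ or $b_-+1$. We determine which value is taken by each metric, and which values are attained for each almost complex structure. All compatible metrics give $b_-+1$ if and only if $b_1=2\ho$. All give $b_-$ if and only if some covering space carries an additively automorphic plurisubharmonic function which is not pluriharmonic. We prove that the differential of such a function, however singular, annihilates the image of the Nijenhuis tensor. It follows that, when $b_1>0$, both values are attained for an open and dense set of almost complex structures.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(X,J)$ be a compact connected almost complex 4-manifold. Each almost Hermitian metric $\omega$ determines a finite dimensional space
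$$\mathcal H^{p,q}_{\bar\partial}=\ker\Delta_{\bar\partial}|_{\mathcal A^{p,q}},$$
and Kodaira and Spencer asked whether its dimension $h^{p,q}_{\bar\partial}$ depends on $\omega$ \cite[Problem 20]{Hir}. This paper concerns the bidegree $(1,1)$. On a complex surface $\hh$ is $b_-+1$ in the K\"ahler case and $b_-$ otherwise. For general $J$, Holt and Zhang \cite{HZ} obtained the value $b_-+1$ for almost K\"ahler metrics. Tardini and Tomassini \cite{TT} obtained $b_-$ for metrics which are locally but not globally conformally almost K\"ahler, and deduced that $\hh$ can vary with the metric. Holt \cite[Theorem 3.1]{Ho} then proved that
$$\hh\in\{b_-,\,b_-+1\}$$
for every metric. He asked whether $\hh=b_-$ whenever $\omega$ is not locally conformally almost K\"ahler. Piovani and Tomassini \cite{PT} gave counterexamples on two solvmanifolds, and Piovani \cite{Pio} reduced the computation for left-invariant structures to linear algebra. See \cite{Zha} for a survey.

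Our first result, which has a short proof, decides between the two values for an arbitrary metric. Since $\hh$ is a conformal invariant, it is enough to consider Gauduchon metrics.

\begin{repthm}{criterion}
Let $\omega$ be a Gauduchon metric on $(X,J)$. Then $\hh=b_-+1$ if $d^c\omega$ is exact, and $\hh=b_-$ otherwise. Equivalently, $\hh=b_-+1$ if and only if the Lee form of $\omega$ has zero harmonic part.
\end{repthm}

The harder problem is to find which values occur for a given $J$. Write $N$ for the Nijenhuis tensor, and $a^c=-a\circ J$ for a 1-form $a$. By an \textit{obstruction form} we mean a closed real 1-form $a$ with $L^1$ coefficients such that $a\circ N=0$ almost everywhere and $da^c$ is a non-zero positive $(1,1)$-current. The following is our main theorem. It settles the Kodaira--Spencer problem in bidegree $(1,1)$ for every $J$.

\begin{repthm}{main}
Let $k=b_1-2\ho$. Exactly one of the following holds.
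\begin{enumerate}[label=\textup{(\Roman*)}]
\item $k=0$. In this case $\hh=b_-+1$ for every metric.
\item $k>0$ and there is no obstruction form. In this case both values occur. The Gauduchon metrics with $\hh=b_-+1$ form a non-empty linear slice of real codimension $k$ in the cone of Gauduchon metrics, and $\hh=b_-$ on an open dense set of metrics.
\item There is an obstruction form. In this case $\hh=b_-$ for every metric.
\end{enumerate}
\end{repthm}

We say accordingly that $J$ has type I, II or III. Each type contains non-integrable structures. Those of type I can be described geometrically.

\begin{repthm}{typeI}
$\hh=b_-+1$ for every metric if and only if $b_1=0$, or $(X,J)$ is a K\"ahler surface, or there is a non-constant pseudoholomorphic map from $X$ to a compact Riemann surface of genus $b_1/2$.
\end{repthm}

If no metric has $\hh=b_-+1$, duality produces a closed current $a$ for which the $(1,1)$-part of $da^c$ is positive. It gives no information about the other components of $da^c$, and it does not involve $N$. The main analytic step of the paper is to show that these components vanish.

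\begin{repthm}{rigidity}
Let $a$ be a closed real current of degree one on $X$ with $(da^c)^{1,1}\geq0$. Then $a$ has $L^1$ coefficients, $a\circ N=0$ almost everywhere, and $da^c$ has type $(1,1)$.
\end{repthm}

Locally such a current is the differential of a plurisubharmonic function, which must therefore be a first integral of the image of $N$. This makes type III exceptional.

\begin{repthm}{generic}
Suppose $b_1>0$. For a $C^\infty$-open and dense set of almost complex structures on $X$, both values of $\hh$ occur, and $b_-+1$ occurs in codimension exactly $b_1$.
\end{repthm}

In particular, the value $b_-+1$ is attained in every homotopy class of almost complex structures on every compact 4-manifold, symplectic or not.

Several of our arguments have models in complex geometry. For complex surfaces, the relation between the harmonic part of the Lee form and the parity of $b_1$ is due to Gauduchon \cite{Gau2}. The cone of classes $[d^c\omega^{n-1}]$ of a complex manifold, and its relation to exact positive currents, were studied by Ornea and Verbitsky \cite{OV}; Propositions \ref{span} and \ref{duality} are non-integrable counterparts of their description. The use of the Hahn--Banach theorem follows Sullivan \cite{Sul}, Harvey and Lawson \cite{HL83} and Lamari \cite{Lam}. Theorem \ref{rigidity} relies on the local potential theory of Harvey and Lawson \cite{HL} and Pli\'s \cite{Pl}.

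\section{Preliminary results}

Throughout, $X$ is a compact connected 4-manifold without boundary, $J$ is a smooth almost complex structure, and metrics are compatible with $J$. We identify a metric with its fundamental form $\omega$, and write $dV=\omega^2/2$. We have $d=\mu+\partial+\bar\partial+\bar\mu$. As in \cite{Ho}, $J$ acts on $(p,q)$-forms by $i^{p-q}$, and $d^c=J^{-1}dJ$. This action preserves wedge products and fixes 4-forms. For a 1-form $a$,
$$a^c=J^{-1}a=i(a^{0,1}-a^{1,0}).$$
On functions and on $(1,1)$-forms, $d=\partial+\bar\partial$ and $d^c=i(\bar\partial-\partial)$. The self-dual 2-forms are spanned by $\omega$ and the forms of types $(2,0)$ and $(0,2)$. The anti-self-dual 2-forms are the $(1,1)$-forms $\gamma$ with $\gamma\wedge\omega=0$. By Stokes' theorem, an exact self-dual form is zero.

If $\psi$ is a $(1,1)$-form and $a$ is a 1-form, then $a\wedge d^c\psi=Ja\wedge d\psi=-a^c\wedge d\psi$. Hence
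\begin{equation}\label{parts}
\int_X da^c\wedge\psi=\int_X d^c\psi\wedge a .
\end{equation}
This remains true when $a$ is a current.

Define a scalar operator $L$ by $(Lf)\,dV=dd^cf\wedge\omega$. It is the sum of $\operatorname{div}\operatorname{grad}$ and a vector field. By \eqref{parts} its formal adjoint is given by $(L^*g)\,dV=dd^c(g\omega)$. The kernel of $L$ consists of the constants and $L$ has index zero, so $\ker L^*$ is one-dimensional. By Gauduchon's theorem \cite{Gau}, it is spanned by a positive function. Thus each conformal class contains a \textit{Gauduchon} metric, that is, one with $dd^c\omega=0$, and it is unique up to scale. The normalised conformal factor depends continuously on $(J,\omega)$, because it spans the kernel of an elliptic operator whose kernel has constant dimension. If $\omega$ is Gauduchon, then
\begin{equation}\label{fredholm}
\ker L=\ker L^*=\{\text{constants}\},\qquad
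\operatorname{im}L=\operatorname{im}L^*=\Big\{f \,\Big|\, \int_X f\,dV=0\Big\}.
\end{equation}

The Nijenhuis tensor is
$$N(v,v')=[Jv,Jv']-J[Jv,v']-J[v,Jv']-[v,v'],$$
and $(\mu+\bar\mu)a=\frac14\,a\circ N$ for every 1-form $a$. Define a real bundle map from 1-forms to self-dual 2-forms by
$$Q(a)=2i(\mu-\bar\mu)a .$$
Then $Q(a)$ vanishes at a point if and only if $a\circ N$ does. If $a$ is a closed real form or current, then $\partial a^{1,0}+\mu a^{0,1}=0$, so $(da^c)^{2,0}=2i\mu a$. Therefore
\begin{equation}\label{split}
da^c=(da^c)^{1,1}+Q(a)\qquad\text{whenever } da=0 .
\end{equation}

Finally, a form $s$ is $\bar\partial$-harmonic if and only if $\bar\partial s=0$ and $\partial{*s}=0$. In bidegree $(1,1)$ these equations are conformally invariant. In bidegree $(1,0)$ we have the following known fact; see for instance \cite[Section 4]{Lin}.

\begin{lem}\label{oneforms}
$\mathcal H^{1,0}_{\bar\partial}$ is the space of closed $(1,0)$-forms. The space
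$$P=\{[a]\in H^1(X;\R)\mid da=da^c=0\}$$
of classes of their real parts has dimension $2\ho$. In particular, $k=b_1-2\ho$ is non-negative and independent of the metric.
\end{lem}
\begin{proof}
For a $(1,0)$-form $s$ the equation $\partial{*s}=0$ is automatic. If $\bar\partial s=0$, then $ds$ is exact and self-dual, hence zero. The closed $(1,0)$-forms are the forms $a+ia^c$ with $a$ real and $da=da^c=0$. If such an $a$ equals $df$, then $Lf=0$, so $a=0$.
\end{proof}

\section{$\bar\partial$-harmonic $(1,1)$-forms and the class of $d^c\omega$}

The Lee form $\theta$ of $\omega$ is defined by $d\omega=\theta\wedge\omega$. It satisfies $d^c\omega=\theta^c\wedge\omega=*\theta$. The next proof combines the description of $\mathcal H^{1,1}_{\bar\partial}$ in \cite{TT} with the Hodge decomposition argument which Holt used for Bott--Chern harmonic forms \cite[Theorem 4.2]{Ho}. The necessity of the condition is used in the example at the end of \cite[Section 3]{Ho}.

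\begin{thm}\label{criterion}
Let $\omega$ be a Gauduchon metric on $(X,J)$. Then $\hh=b_-+1$ if $d^c\omega$ is exact, and $\hh=b_-$ otherwise. Equivalently, $\hh=b_-+1$ if and only if the Lee form of $\omega$ has zero harmonic part.
\end{thm}
\begin{proof}
Write a $(1,1)$-form as $s=f\omega+\gamma$ with $\gamma$ anti-self-dual, so that $*s=f\omega-\gamma$. Then $s$ is harmonic if and only if $\bar\partial\gamma=-\bar\partial(f\omega)$ and $\partial\gamma=\partial(f\omega)$. These are the two components of the equation
$$d\gamma=i\,d^c(f\omega).$$
Applying $d$ gives $L^*f=0$, so $f$ is constant. The solutions with $f=0$ are the closed anti-self-dual forms, which form a space of dimension $b_-$. There is one further dimension exactly when $d^c\omega$ is the differential of an anti-self-dual form.

Every exact 3-form $d\sigma$ is such a differential. Indeed, let $*d\beta$ be the coexact part of $\sigma$ in the Hodge decomposition. Then $*d\beta-d\beta$ is anti-self-dual and has differential $d\sigma$. The last assertion holds because the closed form $d^c\omega=*\theta$ is exact if and only if its harmonic part vanishes.
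\end{proof}

We now let the metric vary. Let $\mathcal Z$ be the space of real $(1,1)$-forms $\psi$ with $dd^c\psi=0$. The Gauduchon metrics form an open convex cone $\mathcal G\subset\mathcal Z$. Set
$$\ell:\mathcal Z\to H^3(X;\R),\quad \ell(\psi)=[d^c\psi],\qquad V=\ell(\mathcal Z),\qquad \mathcal L_J=\ell(\mathcal G).$$
Then $\mathcal L_J$ is an open convex cone in $V$. By Theorem \ref{criterion}, the value $b_-+1$ occurs if and only if $0\in\mathcal L_J$, and in that case $\mathcal L_J=V$.

\begin{prop}\label{span}
$V$ is the annihilator of $P$ under Poincar\'e duality. In particular, $\dim V=k$.
\end{prop}
\begin{proof}
By \eqref{parts}, $P$ annihilates $V$. Conversely, let $a$ be a closed real 1-form with $\int da^c\wedge\psi=0$ for all $\psi\in\mathcal Z$, and fix $\omega\in\mathcal G$. Since $\int da^c\wedge\omega=0$, by \eqref{fredholm} we can add an exact form to $a$ so that $da^c\wedge\omega=0$ everywhere. Then $\gamma=(da^c)^{1,1}$ is anti-self-dual. Since $\int dd^c\gamma=0$, \eqref{fredholm} also gives a function $g$ with $\gamma+g\omega\in\mathcal Z$. Consequently
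$$0=\int_X da^c\wedge(\gamma+g\omega)=\int_X\gamma\wedge\gamma=-\int_X|\gamma|^2\,dV .$$
So $da^c$ is exact and self-dual. It therefore vanishes, and $[a]\in P$.
\end{proof}

\begin{prop}\label{duality}
$\hh=b_-$ for every metric if and only if there is a closed real current $a$ of degree one such that $(da^c)^{1,1}$ is positive and non-zero.
\end{prop}
\begin{proof}
Given such an $a$, \eqref{parts} gives $\int d^c\omega\wedge a>0$ for all $\omega\in\mathcal G$. So $d^c\omega$ is never exact.

Conversely, suppose $0\notin\mathcal L_J$. Some linear functional on $V$ is then positive on $\mathcal L_J$. By Poincar\'e duality and \eqref{parts}, there is a smooth closed real 1-form $b$ such that
$$\lambda(\psi)=\int_X db^c\wedge\psi$$
is positive on $\mathcal G$. Fix $\omega\in\mathcal G$. On the space of all real $(1,1)$-forms, consider the sublinear functional
$$p(\psi)=\lambda(\omega)\inf\{t\in\R\mid t\omega-\psi>0\}.$$
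We have $\lambda\leq p$ on $\mathcal Z$. By the Hahn--Banach theorem, $\lambda|_{\mathcal Z}$ has a linear extension $T\leq p$. This inequality makes $T$ a positive $(1,1)$-current, and $T(\omega)=\lambda(\omega)>0$.

By \eqref{fredholm}, each 4-form can be written uniquely as $\nu=dd^c(g\omega)+c\,dV$ with $c$ constant and $\int g\,dV=0$, and $g$ depends continuously on $\nu$. Define a distribution $\varphi$ by $\langle\varphi,\nu\rangle=(T-\lambda)(g\omega)$. If $\nu=dd^c\psi$, then $c=0$ and $\psi-g\omega\in\mathcal Z$. Hence
$$\langle\varphi,dd^c\psi\rangle=(T-\lambda)(\psi)$$
for every real $(1,1)$-form $\psi$. This says that $T=(da^c)^{1,1}$ for $a=b+d\varphi$.
\end{proof}

\section{Plurisubharmonic functions and the Nijenhuis tensor}

An upper semicontinuous function is \textit{plurisubharmonic} if it is subharmonic on every pseudoholomorphic disc. For a smooth function $u$ this means $(dd^cu)^{1,1}\geq0$. We will use two published results.
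\begin{enumerate}[label=(\alph*)]
\item (Harvey--Lawson \cite[Section 8]{HL}.) A distribution $u$ satisfies $(dd^cu)^{1,1}\geq0$ if and only if it is represented by a locally integrable plurisubharmonic function. This representative is unique.
\item (Pli\'s \cite{Pl}; see also \cite{HLP}.) On an almost complex 4-manifold, a plurisubharmonic function is locally the limit of a decreasing sequence of smooth plurisubharmonic functions.
\end{enumerate}
By (a), a current as in Proposition \ref{duality} is the differential of a plurisubharmonic, non-pluriharmonic function on the universal cover, which changes by additive constants under deck transformations.

If $a$ is smooth, Theorem \ref{rigidity} is immediate: with $T=(da^c)^{1,1}\geq0$ we have
$$0=\int_X(da^c)^2=\int_XT^2+\int_X|Q(a)|^2\,dV.$$
In general $T^2$ is undefined, $a$ need not be in $L^2$, and the approximations in (b) are only local. We will introduce a weight which damps the singularities, and prove a local inequality in divergence form which survives the approximation. The convergence we need is a variant of \cite[Proposition 4.2]{Pl0}.

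\begin{lem}\label{sobolev}
Let $w_j$ be a decreasing sequence of smooth functions on an open set $U\subset X$, with $0\leq w_j\leq1$ and $Lw_j\geq-C$ for a fixed $C\geq 0$. Then $w_j$ converges in $W^{1,2}_{loc}(U)$.
\end{lem}
\begin{proof}
The sequence converges in $L^2$. From
$$2|dw_j|^2=L(w_j^2)-2w_jLw_j\leq L(w_j^2)+2C$$
we see that $dw_j$ is bounded in $L^2_{loc}$. Fix $0\leq\chi\in C_c^\infty(U)$ and let $E_j=\int\chi|dw_j|^2$. For $l>j$ put $f=w_j-w_l\geq0$. Since $-Lf\leq L(w_j+w_l)+2C$, integration by parts gives
\begin{align*}
\int\chi|df|^2&=\frac12\int f^2L^*\chi-\int\chi fLf\\
&\leq\int\chi f\,L(w_j+w_l)+o(1)=E_l-E_j+o(1).
\end{align*}
Each error term is bounded by a constant times $\|f\|_{L^2}$, so it tends to zero as $j\to\infty$, uniformly in $l>j$. It follows that $\limsup E_j\leq\liminf E_l$. Hence the bounded sequence $E_j$ converges, and the same inequality shows that $w_j$ is Cauchy in $W^{1,2}_{loc}$.
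\end{proof}

\begin{thm}\label{rigidity}
Let $a$ be a closed real current of degree one on $X$ with $(da^c)^{1,1}\geq0$. Then $a$ has $L^1$ coefficients, $a\circ N=0$ almost everywhere, and $da^c$ has type $(1,1)$.
\end{thm}
\begin{proof}
Fix a Gauduchon metric $\omega$ and put $T=(da^c)^{1,1}$. Write $a=b+d\varphi$, with $b$ smooth and closed and $\varphi$ a distribution. Since $L\varphi$ is a measure, elliptic regularity gives $\varphi\in W^{1,p}$ for $1<p<4/3$. Thus $a\in L^1$. Locally $b=d\rho$, and $u=\rho+\varphi$ is plurisubharmonic by (a). So $\varphi$ is upper semicontinuous, and after subtracting a constant we have $\varphi\leq-1$.

For $0<\varepsilon\leq1$ define, globally on $X$,
$$w=e^{\varepsilon\varphi/2},\qquad \xi=wa=wb+\frac2\varepsilon\,dw .$$
The last equality is the chain rule in $W^{1,1}$. Below, $C$ denotes constants which depend only on $X$, $J$, $\omega$ and $b$. Note that $\int T\wedge\omega=\int db^c\wedge\omega$ is such a constant.

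By (b), every point has a neighbourhood $U$ on which $u$ is the decreasing limit of smooth plurisubharmonic functions $u_j$. Put $\varphi_j=u_j-\rho$. The open sets $\{\varphi_j<0\}$ increase to $U$. After shrinking $U$ and discarding finitely many terms, we may therefore assume $\varphi_j\leq0$. Set
$$a_j=du_j,\qquad T_j=(da_j^c)^{1,1}\geq0,\qquad w_j=e^{\varepsilon\varphi_j/2},\qquad \xi_j=w_ja_j .$$
Since $T_j\wedge\omega\geq0$, we have $L\varphi_j\geq-C$, and hence $Lw_j\geq-C$. By Lemma \ref{sobolev}, $w_j\to w$ in $W^{1,2}_{loc}(U)$, so $\xi_j\to\xi$ in $L^2_{loc}(U)$. In particular $\xi\in L^2(X)$. Also $T_j\to T$ as currents on $U$.

\medskip\noindent\textit{Step 1: a bound for $\xi$.} On $U$ we have
$$L(w_j^2)=\varepsilon w_j^2L\varphi_j+4|dw_j|^2\geq-C\varepsilon+4|dw_j|^2 .$$
In the limit, $L(w^2)\geq-C\varepsilon+4|dw|^2$ as distributions on each $U$, and hence on $X$. Testing against the constant $1$ and using $L^*1=0$ gives $\int|dw|^2\,dV\leq C\varepsilon$. Therefore
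\begin{equation}\label{xibound}
\varepsilon^2\int_X|\xi|^2\,dV\leq C\varepsilon .
\end{equation}

\medskip\noindent\textit{Step 2: a local inequality.} Let $\Theta_j=w_j^2\,a_j^c\wedge da_j^c$. Since $d(w_j^2)=\varepsilon w_j^2(a_j-b)$, \eqref{split} gives
$$d\Theta_j=w_j^2\Big(T_j^2+|Q(a_j)|^2dV+\varepsilon\,(a_j-b)\wedge a_j^c\wedge\big(T_j+Q(a_j)\big)\Big).$$
Here $T_j^2\geq0$. The pairing $(x,y)\mapsto x\wedge y^c\wedge T_j$ on real covectors is symmetric and positive semidefinite. Completing the square, we get
$$(a_j-b)\wedge a_j^c\wedge T_j\geq-\tfrac14\,b\wedge b^c\wedge T_j\geq-C\,T_j\wedge\omega .$$
For reasons of bidegree, $a_j\wedge a_j^c\wedge Q(a_j)=0$. So the remaining term of $d\Theta_j$ is $-\varepsilon\, b\wedge\xi_j^c\wedge Q(\xi_j)$, whose norm is at most $\frac12|Q(\xi_j)|^2+C\varepsilon^2|\xi_j|^2$. As $w_j\leq1$, we conclude that
\begin{equation}\label{localineq}
d\Theta_j\geq\Big(\tfrac12|Q(\xi_j)|^2-C\varepsilon^2|\xi_j|^2\Big)dV-C\varepsilon\,T_j\wedge\omega .
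\end{equation}

\medskip\noindent\textit{Step 3: the forms $\Theta_j$ converge to a global current.} Differentiating the $(1,1)$-form $\xi_j\wedge\xi_j^c=w_j^2\,a_j\wedge a_j^c$ gives
$$d(\xi_j\wedge\xi_j^c)=-\varepsilon\,b\wedge\xi_j\wedge\xi_j^c-w_j^2\,a_j\wedge\big(T_j+Q(a_j)\big).$$
We apply $J^{-1}$, which fixes $(1,1)$-forms and changes the sign of $Q(a_j)$:
$$d^c(\xi_j\wedge\xi_j^c)=-\varepsilon\,b^c\wedge\xi_j\wedge\xi_j^c-w_j^2\,a_j^c\wedge\big(T_j-Q(a_j)\big).$$
It follows that
$$\Theta_j=-d^c(\xi_j\wedge\xi_j^c)-\varepsilon\,b^c\wedge\xi_j\wedge\xi_j^c+2\,\xi_j^c\wedge Q(\xi_j).$$
Since $\xi\in L^2(X)$, replacing $\xi_j$ by $\xi$ on the right defines a current $\Theta$ on all of $X$. Since $\xi_j\to\xi$ in $L^2_{loc}(U)$, we have $\Theta_j\to\Theta$ on $U$.

\medskip\noindent\textit{Step 4: conclusion.} Every term in \eqref{localineq} converges as a distribution. So \eqref{localineq} holds with $\Theta,\xi,T$ in place of $\Theta_j,\xi_j,T_j$ on each $U$, and hence on $X$. Testing against $1$ removes $d\Theta$. With \eqref{xibound} we obtain
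$$\int_Xe^{\varepsilon\varphi}|Q(a)|^2\,dV=\int_X|Q(\xi)|^2\,dV\leq C\varepsilon .$$
As $\varepsilon$ decreases to $0$, $e^{\varepsilon\varphi}$ increases to $1$ almost everywhere. Hence $Q(a)=0$, that is, $a\circ N=0$ almost everywhere. By \eqref{split}, $da^c=T$.
\end{proof}

\section{Dependence of $\hh$ on the metric}

\begin{defn}
An obstruction form on $(X,J)$ is a closed real 1-form $a$ with $L^1$ coefficients such that $a\circ N=0$ almost everywhere and $da^c$ is a non-zero positive $(1,1)$-current.
\end{defn}

\begin{thm}\label{main}
Let $k=b_1-2\ho$. Exactly one of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $k=0$. In this case $\hh=b_-+1$ for every metric.
\item $k>0$ and there is no obstruction form. In this case both values occur. The Gauduchon metrics with $\hh=b_-+1$ form a non-empty linear slice of real codimension $k$ in the cone of Gauduchon metrics, and $\hh=b_-$ on an open dense set of metrics.
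\item There is an obstruction form. In this case $\hh=b_-$ for every metric.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{criterion}, the Gauduchon metrics with $\hh=b_-+1$ form the set $\mathcal G\cap\ker\ell$. By Proposition \ref{span}, $\ker\ell$ has codimension $k$ in $\mathcal Z$. This proves the assertion in (I). By Proposition \ref{duality} and Theorem \ref{rigidity}, $\mathcal G\cap\ker\ell$ is empty if and only if there is an obstruction form. This proves the assertion in (III), and shows that (I) and (III) exclude each other.

In the remaining case $\mathcal G\cap\ker\ell$ is non-empty, closed and nowhere dense in $\mathcal G$. The statement about all metrics follows from conformal invariance and the continuity of the Gauduchon conformal factor.
\end{proof}

\begin{cor}\label{tamed}
If $J$ is tamed by a symplectic form, then $\hh$ is independent of the metric if and only if $b_1=2\ho$.
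\end{cor}
\begin{proof}
If $\Omega$ tames $J$ and $a$ is an obstruction form, then $0=\int da^c\wedge\Omega=\int da^c\wedge\Omega^{1,1}>0$, which is absurd. So $J$ has type I or II.
\end{proof}

The absence of type III in the tamed case would also follow from \cite{HZ} and the recent preprint \cite{OAI}, according to which tamed structures are almost K\"ahler. We do not use that result.

Next we show that the counterexamples of \cite{PT} to Holt's question are typical: there is one for every $J$ which attains $b_-+1$ at all.

\begin{cor}
If $J$ has type I or II, then it admits a metric with $\hh=b_-+1$ which is not locally conformally almost K\"ahler.
\end{cor}
\begin{proof}
If $\omega\in\mathcal G\cap\ker\ell$ is locally conformally almost K\"ahler, then $\theta$ is closed and $*\theta$ is exact, so $\theta=0$. Hence, if the statement fails, $d$ vanishes on the non-empty open subset $\mathcal G\cap\ker\ell$ of $\ker\ell$. It then vanishes on $\ker\ell$, and $d\mathcal Z$ is finite dimensional.

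Fix $\omega\in\mathcal G$. For a real anti-self-dual form $\gamma$, let $g_\gamma$ be the function of mean zero with $\gamma+g_\gamma\omega\in\mathcal Z$. Then $\gamma\mapsto d(\gamma+g_\gamma\omega)$ is a pseudodifferential operator of order one and of finite rank, so its principal symbol is zero. However, given a real covector $\zeta\neq0$, we can choose a real anti-self-dual $\gamma\neq0$ at the same point with $\zeta\wedge\zeta^c\wedge\gamma=0$. The principal symbol of $\gamma\mapsto g_\gamma$ vanishes on this $\gamma$. The symbol of our operator therefore sends it to $i\zeta\wedge\gamma$, which is non-zero because $\gamma$ is non-degenerate.
\end{proof}

\subsection{Structures of type I}

The next proof adapts the classical argument of Castelnuovo and de Franchis. For another almost complex version of that argument, see Biswas and Mj \cite{BM}.

\begin{thm}\label{typeI}
$\hh=b_-+1$ for every metric if and only if $b_1=0$, or $(X,J)$ is a K\"ahler surface, or there is a non-constant pseudoholomorphic map from $X$ to a compact Riemann surface of genus $b_1/2$.
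\end{thm}
\begin{proof}
Each of the three conditions gives $2\ho\geq b_1$, and hence $k=0$. For the third, note that a non-constant pseudoholomorphic map to a Riemann surface is a submersion somewhere, so pullback is injective on holomorphic 1-forms.

Conversely, suppose $b_1=2n>0$ and let $\alpha_1,\dots,\alpha_n$ be a basis of the closed $(1,0)$-forms. By Lemma \ref{oneforms} their real and imaginary parts give a basis of $H^1(X;\R)$. So their periods form a lattice $\Gamma\subset\C^n$, and integration defines a non-constant pseudoholomorphic map $f:X\to\C^n/\Gamma$.

Suppose some $\alpha_i\wedge\alpha_j$ is not identically zero. It is closed and self-dual, hence harmonic, so it is non-zero on a dense set by unique continuation \cite{Aro}. On that set $\alpha_i,\alpha_j$ is a closed $(1,0)$-coframe, so $N=0$. Thus $X$ is a complex surface with even $b_1$, and it is K\"ahler \cite{Buc,Lam}.

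Otherwise $df$ has complex rank at most one. We claim that $f(X)$ is an analytic curve. Local holomorphic functions on $X$ are annihilated by $L$, so they satisfy strong unique continuation \cite{Aro}. In particular, $f-f(x)$ vanishes only to finite order at any $x\in X$. There are embedded pseudoholomorphic discs through $x$ in every direction \cite{NW}, so we can choose one, $D$, on which $f$ is non-constant. After shrinking $D$, the image $C_x=f(D)$ is an analytic curve in a neighbourhood $O$ of $f(x)$. We may assume that it is cut out by holomorphic functions $g_r$ on $O$, and that its normalisation $\nu$ is a homeomorphism from a disc onto $C_x$.

Let $U_x$ be the component of $f^{-1}(O)$ containing $D$, and let $y\in D$ be a point where $f|_D$ is an immersion. By the constant rank theorem, $f$ maps a neighbourhood of $y$ in $X$ into $C_x$. So the holomorphic functions $g_r\circ f$ vanish near $y$, and hence on $U_x$. That is, $f(U_x)=C_x$. Each fibre of the proper map $f$ is covered by finitely many of the sets $U_x$, which proves the claim.

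Sending $x$ to the germ of $C_x$ at $f(x)$ defines a continuous lift $\tau$ of $f$ to a connected component $\Sigma$ of the normalisation of $f(X)$. Locally $\tau=\nu^{-1}\circ f$, and we must check that it is smooth. Choose the coordinate $z$ on $\Sigma$ so that one component of $\nu-\nu(0)$ is $z^m$. Then $h=\tau^m$ is holomorphic near $x$ and not identically zero, and $\tau$ is holomorphic where $h\neq0$. On a small ball where $|h|\leq1$, solve $L\tilde\tau=0$ with boundary values $\tau$. Let $\sigma$ be plus or minus the real or imaginary part of $\tau-\tilde\tau$. For $\delta>0$, the function $\sigma+\delta\log|h|$ is annihilated by $L$ where $h\neq0$, tends to $-\infty$ at the zeros of $h$, and is non-positive on the boundary. So it is non-positive by the maximum principle. Letting $\delta\to0$ gives $\tau=\tilde\tau$ on a dense set, and thus everywhere.

Hence $\tau:X\to\Sigma$ is smooth and pseudoholomorphic. The $\alpha_i$ are pullbacks of holomorphic forms on $\Sigma$, and pullback is injective, so $\Sigma$ has genus $n$.
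\end{proof}

\subsection{Generic almost complex structures}

Let $E_J\subset X$ be the open set on which the vector fields $N(v,v')$ and their iterated Lie brackets span the tangent space.

\begin{prop}\label{brackets}
Suppose $b_1>0$. Assume either that $E_J$ has full measure, or that the restriction map $H^1(X;\R)\to H^1(E_J;\R)$ is injective. Then $J$ has type II, $k=b_1$ and $\mathcal L_J=H^3(X;\R)$. In particular, this holds if $J$ is real analytic and $E_J\neq\emptyset$.
\end{prop}
\begin{proof}
A closed current of degree one which annihilates two smooth vector fields also annihilates their bracket. So any closed $a$ with $a\circ N=0$ vanishes on $E_J$.

If $da=da^c=0$, this applies to $a$ by \eqref{split}. The local primitives of $a$ are annihilated by $L$, and $E_J\neq\emptyset$, so $a=0$ by unique continuation. Thus $k=b_1$.

If $a$ is an obstruction form, the first hypothesis gives $a=0$, because $a\in L^1$, and the second gives $[a]=0$. In either case \eqref{parts} gives $\int da^c\wedge\omega=0$ for Gauduchon $\omega$, which is a contradiction. So $J$ has type II, and $\mathcal L_J=V=H^3(X;\R)$.

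Finally, if $J$ is real analytic, then $X\setminus E_J$ is locally the common zero set of a family of real analytic functions. As $X$ is connected, it is either all of $X$ or of measure zero.
\end{proof}

The second hypothesis only involves $J$ near $b_1$ loops which generate $H_1(X;\R)$. For the next result we use the fact that the image of $N$ is generically an Engel distribution at a given point. This is due to Kruglikov \cite{Kru}, and we include a short verification.

\begin{thm}\label{generic}
Suppose $b_1>0$. For a $C^\infty$-open and dense set of almost complex structures on $X$, both values of $\hh$ occur, and $b_-+1$ occurs in codimension exactly $b_1$.
\end{thm}
\begin{proof}
By Theorem \ref{main}, it suffices to show that the set $\mathcal U$ of all $J$ with $\mathcal L_J=H^3(X;\R)$ is open and dense.

Let $J\in\mathcal U$. Choose $b_1+1$ Gauduchon metrics whose images under $\ell$ are the vertices of a simplex with $0$ in its interior. For $J'$ near $J$, take the $J'$-invariant parts of these forms and rescale them conformally to be Gauduchon. The resulting classes depend continuously on $J'$. So $0$ lies in the interior of the convex cone $\mathcal L_{J'}\subset H^3(X;\R)$, and $J'\in\mathcal U$.

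For density, consider the frame
$$e_1=\partial_1,\qquad e_2=\partial_2+x_1\partial_3+\tfrac12x_1^2\partial_4,\qquad e_3=\partial_3+x_1\partial_4,\qquad e_4=\partial_4$$
on $\R^4$, whose only non-zero brackets are $[e_1,e_2]=e_3$ and $[e_1,e_3]=e_4$. For an almost complex structure $J$ defined near $0$, put $v=N(e_1,e_2)$ and
$$F(J)=\det\big(v,\,Jv,\,[v,Jv],\,[v,[v,Jv]]\big)(0).$$
Since $Jv=-N(Je_1,e_2)$, the condition $F(J)\neq0$ implies $0\in E_J$. Define $J_1$ by $J_1e_1=e_4$ and $J_1e_2=e_3$. For this structure the four vector fields are $e_1-e_3$, $e_2+e_4$, $e_3$ and $e_4$. So $F(J_1)\neq0$.

Now let $J_0$ be any almost complex structure on $X$, and choose a chart in which $J_0(0)=J_1(0)$. For an endomorphism $A$ close to a complex structure, $r(A)=A(-A^2)^{-1/2}$ is a complex structure which depends analytically on $A$. Near $0$, the structures $J_t=r\big(J_0+t(J_1-J_0)\big)$ are defined for all $t\in[0,1]$. The function $F(J_t)$ is analytic in $t$ and non-zero at $t=1$, so it is non-zero for all small $t>0$. Multiplying $J_1-J_0$ by a cut-off function equal to $1$ near $0$, we obtain structures on $X$ with $F\neq0$ arbitrarily close to $J_0$.

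Realise $X$ as a real analytic submanifold of a Euclidean space. Approximate such a structure in $C^\infty$ by real analytic endomorphisms of $TX$, and apply $r$. This gives real analytic structures with $F\neq0$ arbitrarily close to $J_0$. They lie in $\mathcal U$ by Proposition \ref{brackets}.
\end{proof}

We have not been able to decide whether analyticity is needed in the last assertion of Proposition \ref{brackets}.

\begin{q}
Is there a smooth almost complex structure of type III with $E_J\neq\emptyset$?
\end{q}

\section{Calculating $\hh$ in examples}

Complex surfaces have type I if they are K\"ahler and type III otherwise. We finish with non-integrable examples of each type.

\begin{ex}
The structures for which Piovani and Tomassini \cite{PT} found $\hh=b_-+1$ live on a hyperelliptic surface and on a nilmanifold. Both manifolds have $b_1=2$, and both structures have a non-zero closed $(1,0)$-form. They therefore have type I, and $\hh=b_-+1$ for all compatible metrics, invariant or not. The same holds for every almost complex structure on a manifold with $b_1=0$, such as the non-symplectic manifold $\#3\,\C P^2$.
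\end{ex}

\begin{ex}
On the Kodaira--Thurston manifold, take the structures of \cite[Section 3]{Ho}, with $(1,0)$-coframe
$$\phi^1=dx+i\,dt,\qquad\phi^2=(1-ip)\,dy-iq\,(dz-t\,dy),\qquad p,q\in\R,\ q\neq0 .$$
Here $b_-=2$, and $H^1$ has basis $dx,dt,dy$. Since $\phi^1$ is closed, $k=1$. We have $d(dy)^c=q\,dt\wedge dy$. By Theorem \ref{criterion} and \eqref{parts}, an arbitrary Gauduchon metric has $\hh=3$ if
$$\int_X dt\wedge dy\wedge\omega=0,$$
and $\hh=2$ otherwise. For the invariant metrics
$$\omega_w=i\big((1+|w|^2)\phi^{1\bar1}-w\phi^{1\bar2}-\bar w\phi^{2\bar1}+\phi^{2\bar2}\big),\qquad w\in\C,$$
the integral is a non-zero multiple of $\re w$, so these structures have type II. The November 2021 version of \cite{Ho} gives the exceptional set as $w=0$. It is in fact the line $\re w=0$, as the formula $d\omega_w=2q\re(w)\,dx\wedge dt\wedge dy$ confirms.
\end{ex}

\begin{ex}
Let $Y$ be a closed connected orientable 3-manifold. Choose a contact form $\eta$ on $Y$, with Reeb field $R$. On $X=S^1\times Y$, let $J\partial_t=R$, and let $J$ restrict to any $t$-independent complex structure on the contact planes with $d\eta(v,Jv)>0$ for $v\neq0$. Then $(dt)^c=\eta$, and $d\eta$ is a non-zero semipositive $(1,1)$-form. So $dt$ is an obstruction form, and $\hh=b_-$ for every metric.

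For $v$ in a contact plane, $N(\partial_t,v)$ is the Lie derivative of $J$ along $R$ applied to $v$. Thus $J$ is non-integrable unless it is invariant under the Reeb flow. Where $N\neq0$, its image is the contact plane, which generates the rank three distribution $\ker dt$ under brackets. This is the largest rank possible on an open set where an obstruction form is non-zero.

Taking $Y=T^3$, we see that the 4-torus carries structures of all three types. Its K\"ahler structures have type I, its generic structures have type II, and the structures just constructed have type III.
\end{ex}

\end{document}
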